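\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{dfn}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Haus}{\mathscr H}
\newcommand{\mA}{\boldsymbol A}
\newcommand{\va}{\boldsymbol a}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\vx}{\boldsymbol x}
\newcommand{\vy}{\boldsymbol y}
\newcommand{\vz}{\boldsymbol z}
\newcommand{\rx}{{\boldsymbol{\mathsf x}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\dimB}{\underline{\dim}_{\mathrm B}}
\newcommand{\dimMB}{\underline{\dim}_{\mathrm{MB}}}
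\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Lossless Analog Compression,\\ One Column at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the achievability theorem of
Alberti, B\"olcskei, De Lellis, Koliander, and Riegler (2019): if a random
vector $\rx\in\R^m$ lies almost surely in a set of lower modified Minkowski
dimension less than $n$, then a single Borel decoder recovers $\rx$ from
$(\mA,\mA\rx)$ with zero error probability for Lebesgue-almost all
$\mA\in\R^{n\times m}$. Our decoder returns the coordinatewise infimum of
the candidates that fit the measurements. It can err in coordinate $j$ only
if column $j$ of $\mA$ lies in an explicit smooth image of the candidate
set, and this image has volume zero. Neither a small-ball estimate for
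random matrices nor a measurable selection theorem is needed. The argument
also yields the Hausdorff-measure refinement due to Bara\'nski, Gutman, and
\'Spiewak (2020). In addition, we derive the strong converse for
$s$-analytic random vectors from the inverse function theorem and Fubini's
theorem.
\end{abstract}

\section{Introduction}

Analog compression asks how many linear measurements $\vy=\mA\vx$, with
$\mA\in\R^{n\times m}$, are needed to determine a vector $\vx\in\R^m$ drawn
from a known distribution. The available answers are either asymptotic in
$m$, with small error probability, or valid for fixed $m$, with zero error
probability.

The asymptotic theory is due to Wu and Verd\'u \cite{WV}. Stotz, Riegler,
and B\"olcskei \cite{SRB}, building on \cite{SYC}, simplified its linear
achievability part by means of a null-space property: the kernel of almost
every $\mA$ contains no nonzero point of a given set of lower Minkowski
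dimension less than $n$. They prove this from a small-ball estimate, i.e.,
a bound on the measure of those $\mA$ in a bounded set for which
$\|\mA\vv\|_2\leq\delta$.

The zero-error theorem for arbitrary distributions and fixed $m$ is the main
result of Alberti, B\"olcskei, De Lellis, Koliander, and Riegler
\cite[Theorem II.1]{ABDKR}. Its proof imports the null-space property and
constructs the decoder from normal integrands, a measurable selection
theorem, and a patching procedure over countably many compact sets. The same
paper proves a strong converse for $s$-analytic random vectors by induction
on $s$, using the area and coarea formulas, Sard's theorem, and real
analytic submanifolds.

The closest earlier work, and the simplest proof of achievability known to
us, is that of Bara\'nski, Gutman, and \'Spiewak \cite[Theorem 3.1]{BGS}.
They assume only a support set of zero $n$-dimensional Hausdorff measure and
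conclude that almost every $\mA$ is one-to-one on a Borel set of full
probability. Their proof rescales to a bounded set of matrices, covers the
competitors of $\vx$ by small balls, replaces each exact collision by an
approximate collision with the center of a ball, and sums a small-ball
estimate from \cite{HK}. A decoder that is jointly Borel in $(\mA,\vy)$ is
not part of that statement. Subsequent work treats regularity of the inverse
\cite{BGS2}, rank-one measurements \cite{RKSB}, and measures whose typical
projections are singular \cite{Tasso}.

\emph{Contributions.}
We prove \cite[Theorem II.1]{ABDKR} in full, including joint measurability
of the decoder, from the definitions and Fubini's theorem. Two observations
account for the simplification. First, the decoder does not have to select a
candidate that fits the measurements. It suffices to take the infimum of all
such candidates in each coordinate separately, and this function is visibly
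Borel. Second, an error in coordinate $j$ produces a candidate $\vv$ with
$\mA\vv=\mA\vx$ and $v_j<x_j$, and this equation can be solved for column
$j$ of $\mA$. The first observation removes measurable selection and
patching. The second removes the small-ball estimate, together with the
rescaling and the approximate collisions that it requires. The only estimate
left is the volume of a cube. We also give a direct proof of the strong
converse \cite[Theorem IV.1 and Corollary IV.2]{ABDKR}.

The theorems themselves are not new, and several ingredients are borrowed.
Exchanging the roles of $\mA$ and $\vx$ by Fubini's theorem is common to
\cite{SRB,ABDKR,BGS}. Both \cite{ABDKR} and \cite{BGS} pass to a
$\sigma$-compact support set, and \cite[Lemma 2.4]{BGS} obtains
measurability from continuous images of such sets. Taking infima over fibers
is a familiar device in measurable selection. Exhibiting the bad parameters
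as a smooth image of a small set is the idea of the classical secant proof
of Whitney's embedding theorem \cite{Whitney}. A version that solves for
some random coordinates while freezing the others appears in
\cite[Theorem 2.5]{ASS}, where it gives uniform recovery on
$C^1$-parametrized classes. Our converse adapts the textbook proof of the
rank theorem; the use of this theorem where an analytic mapping has maximal
rank is standard, see, e.g., \cite[Appendix E]{HLMS}.

\emph{Organization of the paper.}
Sections \ref{sec:ach} and \ref{sec:conv} state the achievability result and
the strong converse, and Sections \ref{sec:achproof} and
\ref{sec:convproof} prove them. The Appendix records two standard facts that
are needed for the converse only.

\emph{Notation.}
Vectors and matrices are boldface, and random quantities are sans-serif. The
entries of $\vv$ are $v_j$, and the columns of $\mA\in\R^{n\times m}$ are
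$\va_1,\dots,\va_m\in\R^n$. We write $\mu_\rx$ for the distribution of $\rx$
and $\lambda^k$, $\lambda^{n\times m}$ for Lebesgue measure, and we
abbreviate ``almost all'' as a.a. A support set of $\rx$ is any set $\cU$
with $\Prob[\rx\in\cU]=1$. A set is $\sigma$-compact if it is a countable
union of compact sets. Such sets are Borel, and their finite intersections,
finite products, and continuous images are again $\sigma$-compact. Hausdorff
measure enters only through its null sets: for $d>0$, the statement
$\Haus^d(\cV)=0$ means that $\cV$ has countable covers $\{\cS_k\}$ with
$\sum_k\diam(\cS_k)^d$ arbitrarily small. This property passes to countable
unions. For $h\colon\R^s\to\R^m$ with $s\leq m$ and differential $Dh$, we
put $Jh=\sqrt{\det((Dh)^{\mathsf T}Dh)}$.

\section{Achievability}\label{sec:ach}

We begin with the quantity that governs the number of measurements.

\begin{dfn}(Description complexity)\cite[Section II]{ABDKR}
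For a nonempty bounded set $\cU\subseteq\R^m$, let $N_{\cU}(\rho)$ be the
least number of open balls of radius $\rho$ that cover $\cU$. The lower
Minkowski dimension of $\cU$ is
\begin{equation}
\dimB(\cU)=\liminf_{\rho\to0}\frac{\log N_{\cU}(\rho)}{\log(1/\rho)}.
\end{equation}
An arbitrary nonempty set $\cU\subseteq\R^m$ has lower modified Minkowski
dimension
\begin{equation}
\dimMB(\cU)=\inf\Big\{\sup_{i\in\N}\dimB(\cU_i):
\cU\subseteq\bigcup_{i\in\N}\cU_i\Big\},
\end{equation}
where the $\cU_i$ are nonempty and bounded. The description complexity
$K(\rx)$ of a random vector $\rx\in\R^m$ is the infimum of $\dimMB(\cU)$
over its support sets $\cU$.
\end{dfn}

The main theorem reads as follows.

\begin{thm}(Achievability)\cite[Theorem II.1]{ABDKR}\label{thm:ach}
Let $\rx\in\R^m$ be a random vector with $K(\rx)<n$. Then there is a Borel
mapping $g\colon\R^{n\times m}\times\R^n\to\R^m$ such that
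\begin{equation}\label{eq:goal}
\Prob[g(\mA,\mA\rx)\neq\rx]=0\quad
\text{for $\lambda^{n\times m}$-a.a. }\mA.
\end{equation}
\end{thm}
\begin{proof}See Section \ref{sec:achproof}.\end{proof}

The shorter proof does not come at the price of the additional generality in
\cite{BGS}, since it also gives the following result.

\begin{prp}\cite[Theorem 3.1]{BGS}\label{prp:BGS}
Let $\beta\in(0,1]$, let $\mu$ be a $\sigma$-finite Borel measure on a Borel
set $\cU\subseteq\R^m$ with $\Haus^{\beta n}(\cU)=0$, and let
$f\colon\cU\to\R^n$ be locally $\beta$-H\"older. Then, for
$\lambda^{n\times m}$-a.a. $\mA$, the mapping $\vv\mapsto f(\vv)+\mA\vv$ is
one-to-one on a Borel set of full $\mu$-measure.
\end{prp}
\begin{proof}See Section \ref{sec:BGS}.\end{proof}

\section{Strong Converse}\label{sec:conv}

A specially chosen matrix can need fewer measurements than the dimension of
the source suggests \cite[Example III.4]{ABDKR}. The following condition
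rules this out.

\begin{dfn}(Analytic random vectors)\cite[Section IV]{ABDKR}\label{dfn:ana}
Let $s\in\{1,\dots,m\}$. A random vector $\rx\in\R^m$ is $s$-analytic if
every Borel set $\cU$ with $\Prob[\rx\in\cU]>0$ contains a set $h(\cA)$,
where $\cA\subseteq\R^s$ is Borel with $\lambda^s(\cA)>0$ and
$h\colon\R^s\to\R^m$ is real analytic with $Jh\not\equiv0$.
\end{dfn}

\begin{thm}\cite[Theorem IV.1]{ABDKR}\label{thm:conv}
Let $s\leq m$, and let $h\colon\R^s\to\R^m$ and $f\colon\R^m\to\R^n$ be real
analytic with $Jh\not\equiv0$. If $f$ is one-to-one on $h(\cA)$ for some
Borel set $\cA\subseteq\R^s$ with $\lambda^s(\cA)>0$, then $n\geq s$.
\end{thm}
\begin{proof}See Section \ref{sec:convproof}.\end{proof}

\begin{cor}\cite[Corollary IV.2]{ABDKR}
Let $\rx\in\R^m$ be $s$-analytic. If $\Prob[g(\mA,\mA\rx)\neq\rx]<1$ for
some $\mA\in\R^{n\times m}$ and some Borel mapping
$g\colon\R^{n\times m}\times\R^n\to\R^m$, then $n\geq s$.
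\end{cor}
\begin{proof}
The matrix $\mA$ is one-to-one on the Borel set
$\{\vx:g(\mA,\mA\vx)=\vx\}$. This set has positive probability, so it
contains a set $h(\cA)$ as in Definition \ref{dfn:ana}. Apply Theorem
\ref{thm:conv} with $f(\vx)=\mA\vx$.
\end{proof}

\section{Proof of Theorem \ref{thm:ach} (Achievability)}\label{sec:achproof}

\emph{The candidate set.}
As $K(\rx)<n$, some support set of $\rx$ is covered by nonempty bounded sets
$\cU_i$, $i\in\N$, with $\dimB(\cU_i)<d<n$ for a suitable $d$. For each $i$,
there are arbitrarily small $\rho$ such that at most $\rho^{-d}$ closed
balls of radius $\rho$ cover the closure $\overline{\cU_i}$. Since
$\rho^{-d}(2\rho)^n\to0$ as $\rho\to0$, the set
$\cV=\bigcup_i\overline{\cU_i}$ is a $\sigma$-compact support set with
$\Haus^n(\cV)=0$.

\emph{The decoder.}
For $j=1,\dots,m$, put
\begin{equation}\label{eq:decoder}
\gamma_j(\mA,\vy)=\inf\{v_j:\vv\in\cV,\ \mA\vv=\vy\}\in[-\infty,\infty].
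\end{equation}
For every $t\in\R$, the set $\{\gamma_j<t\}$ is the image of the
$\sigma$-compact set $\R^{n\times m}\times\{\vv\in\cV:v_j<t\}$ under the
continuous mapping $(\mA,\vv)\mapsto(\mA,\mA\vv)$. Hence $\gamma_j$ is
Borel. Let $g_j=\gamma_j$ where $\gamma_j$ is finite and $g_j=0$ elsewhere.
Then $g=(g_1,\dots,g_m)^{\mathsf T}$ is Borel.

\emph{Solving for one column.}
Fix $j$, a point $\vx\in\cV$, and the columns $\va_i$ with $i\neq j$.
Suppose that $\va_j$ is such that $g_j(\mA,\mA\vx)\neq x_j$. Then some
$\vv\in\cV$ satisfies $\mA\vv=\mA\vx$ and $v_j<x_j$, for otherwise $\vx$
itself would attain the infimum in \eqref{eq:decoder}. Solving
$\mA\vv=\mA\vx$ for $\va_j$ gives
\begin{equation}\label{eq:column}
\va_j=\varphi(\vv):=\frac{1}{x_j-v_j}\sum_{i\neq j}(v_i-x_i)\,\va_i.
\end{equation}
The mapping $\varphi$ does not involve $\va_j$ and is smooth on the open
half-space $\cO=\{\vv\in\R^m:v_j<x_j\}$. Thus every $\va_j$ that causes an
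error in coordinate $j$ lies in the fixed set
$\varphi(\cV\cap\cO)\subseteq\R^n$.

This set is $\lambda^n$-null. Indeed, $\cO$ is a countable union of closed
balls $\cB$, on each of which $\varphi$ is Lipschitz, say with constant
$L_{\cB}$. If the sets $\cS_k$ cover $\cV$, then $\varphi(\cS_k\cap\cB)$
lies in a cube of side $L_{\cB}\diam(\cS_k)$, so that
\begin{equation}\label{eq:cube}
\lambda^n(\varphi(\cV\cap\cB))\leq L_{\cB}^n\sum_k\diam(\cS_k)^n.
\end{equation}
The sum can be made arbitrarily small because $\Haus^n(\cV)=0$.

\emph{The error probability.}
The set
\begin{equation}
\cE_j=\{(\mA,\vx)\in\R^{n\times m}\times\cV:g_j(\mA,\mA\vx)\neq x_j\}
\end{equation}
is Borel, and we have just shown that each of its sections in the variable
$\va_j$ is $\lambda^n$-null. By Fubini's theorem,
\begin{equation}
\int\Prob[g_j(\mA,\mA\rx)\neq\mathsf x_j]\,\mathrm d\mA
=(\lambda^{n\times m}\times\mu_\rx)(\cE_j)=0.
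\end{equation}
Summing over $j=1,\dots,m$ yields \eqref{eq:goal}.\qed

\subsection{Proof of Proposition \ref{prp:BGS}}\label{sec:BGS}

The case $\mu=0$ is trivial. Otherwise, replace $\mu$ by a probability
measure with the same null sets, and use inner regularity to choose a
$\sigma$-compact set $\cV\subseteq\cU$ of full measure. Now repeat the last
three steps above with $f(\vv)+\mA\vv$ in place of $\mA\vv$. The decoder is
still Borel because $f$ is continuous, and \eqref{eq:column} becomes
\begin{equation}
\va_j=\frac{f(\vv)-f(\vx)+\sum_{i\neq j}(v_i-x_i)\,\va_i}{x_j-v_j}.
\end{equation}
The right-hand side is locally $\beta$-H\"older in $\vv\in\cV\cap\cO$, hence
$\beta$-H\"older on each of countably many sets whose union is
$\cV\cap\cO$. On each of them, \eqref{eq:cube} holds with
$\diam(\cS_k)^{\beta n}$ in the sum, which can be made arbitrarily small
because $\Haus^{\beta n}(\cV)=0$. Therefore, for a.a. $\mA$, the Borel set
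$\{\vx\in\cV:g(\mA,f(\vx)+\mA\vx)=\vx\}$ has full measure, and
$\vv\mapsto f(\vv)+\mA\vv$ is one-to-one on it.\qed

\section{Proof of Theorem \ref{thm:conv} (Strong Converse)}
\label{sec:convproof}

Let $\psi=f\circ h$, which is real analytic, and let $r\leq n$ be the
largest rank attained by $D\psi$. We assume that $r<s$ and derive the
contradiction $\lambda^s(\cA)=0$.

Reorder the coordinates of $\R^s$ and the components of $f$ so that the
upper left $r\times r$ minor of $D\psi$ is not identically zero (for $r=0$,
this minor is $1$). It equals $\det D\Phi$, where
\begin{equation}
\Phi(\vz)=(\psi_1(\vz),\dots,\psi_r(\vz),z_{r+1},\dots,z_s)^{\mathsf T}.
\end{equation}
By Lemma \ref{lem:zero}, applied to $\det D\Phi$ and to $(Jh)^2$, the open
set $\cO$ on which both functions are nonzero has a $\lambda^s$-null
complement. At a given point of $\cO$, apply Theorem \ref{thm:inverse} to
$\Phi$ and to $s$ components of $h$ with linearly independent gradients. We
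obtain an open neighborhood $\cW$ on which $h$ is one-to-one and which
$\Phi$ maps diffeomorphically onto an open cube. Countably many such $\cW$
cover $\cO$, so it is enough to show that $\lambda^s(\cA\cap\cW)=0$.

On the cube, consider $\theta=\psi\circ(\Phi|_{\cW})^{-1}$ as a function of
$w_1,\dots,w_s$. Its first $r$ components are $w_1,\dots,w_r$, so
\begin{equation}
D\theta=\begin{pmatrix}\boldsymbol I_r&\boldsymbol 0\\
\ast&\boldsymbol M\end{pmatrix}.
\end{equation}
At every point, $r+\rank\boldsymbol M=\rank D\theta\leq r$, and hence
$\boldsymbol M=\boldsymbol 0$. As $r<s$, it follows that $\theta$ does not
depend on $w_s$. However, $\theta$ is one-to-one on the Borel set
$\Phi(\cA\cap\cW)$, because $h$ is one-to-one on $\cW$ and $f$ is one-to-one
on $h(\cA)$. This set therefore meets every line parallel to the $w_s$-axis
in at most one point, and it is $\lambda^s$-null by Fubini's theorem. By the
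change of variables formula, so is its diffeomorphic image $\cA\cap\cW$.\qed

\appendices
\section{Tools from Real Analysis}

For reference, we state the two standard facts used in Section
\ref{sec:convproof} and include the usual proof of the second.

\begin{thm}(Inverse function theorem)\cite[Theorem 9.24]{Rudin}
\label{thm:inverse}
If $\Phi\colon\R^s\to\R^s$ is $C^1$ and $\det D\Phi(\vz)\neq0$, then $\Phi$
maps some open neighborhood of $\vz$ bijectively onto an open set, and the
inverse is $C^1$.
\end{thm}

\begin{lem}(See, e.g., \cite{Mityagin})\label{lem:zero}
If $u\colon\R^s\to\R$ is real analytic and $u\not\equiv0$, then the zero set
of $u$ is $\lambda^s$-null.
\end{lem}
\begin{proof}
For $s=1$, the zeros are isolated. For $s>1$, choose $t\in\R$ with
$u(\cdot,t)\not\equiv0$. By induction, $u(\vz,t)\neq0$ for a.a.
$\vz\in\R^{s-1}$. For these $\vz$, the zeros of $u(\vz,\cdot)$ are isolated,
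and Fubini's theorem gives the claim.
\end{proof}

\end{document}
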